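# Delay-independent gating, storage, and retrieval of gap solitons in a resonant photonic crystal

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We prove, for the two-wave Maxwell-Bloch equations, that one fixed train of out-of-phase 2π pulses retrieves a gap soliton from an inversion defect at any delay and in any state of oscillation. The output reproduces the stored profile with an explicit error bound, and the defect is restored. A similar train converts a signal pulse into a soliton that stays trapped for all time. We also find all single-sided inputs that write or erase a stationary soliton exactly, and show that one round trip through the crystal is the sharp limit on their duration.*

A Bragg lattice of two-level atoms, or resonant photonic crystal (RPC), supports gap solitons (GS) [1,2] that can be stopped [3] or caught by a defect [4]. Mel'nikov and Aitchison [5] found numerically that an inverted strip acts as a memory cell: a second, stronger pulse frees the trapped GS, though only within a window of delays. Later simulations tied the read-out to the phase of the GS oscillation and showed how it fails at other times [6]. A recent depinning scheme for mechanical kinks must likewise be tuned to the trapped mode [7]. The rigorous work on such traps known to us concerns the existence and stability of pinned sine-Gordon kinks [8,9], or a two-mode reduction of the dynamics [10]. In this Letter the delay window is removed, and a complete cycle of writing, holding, reading, and erasing is proved without assuming a weak defect or a soliton ansatz. We build on two known ideas: light can be stored by switching a band gap or a light-matter coupling [11,12], and a fast drive renormalizes the sine-Gordon nonlinearity [13]. The new element is a control that travels through the crystal and suspends the Bragg coupling, with an error independent of what is stored.

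We use the model of [5], in which the fields $\Omega^\pm$, polarization $P$, and inversion $n$ obey, for $0\le x\le L$,

$$\Omega^\pm_t\pm\Omega^\pm_x=P, \tag{1a}$$

$$P_t=n(\Omega^++\Omega^-), \tag{1b}$$

$$n_t=-P(\Omega^++\Omega^-). \tag{1c}$$

As in [5], the inputs are real and bounded:

$$\Omega^+(0,t)=g(t),\qquad \Omega^-(L,t)=r(t). \tag{2}$$

The empty crystal has $\Omega^\pm=P=0$ and $n=-m(x)$. Here $m$ is any piecewise smooth profile with $|m|\le1$, total variation $V$, and $M=\int_0^Lm\,dx>0$. The strip of [5] has $m=-1$ for $|x-c|<a$ and $m=1$ elsewhere, so that $V=4$. The control starts at $t=0$, and any real pulses may have been launched before it.

The Bloch angle $\theta=\int(\Omega^++\Omega^-)dt$ gives $P=-m\sin\theta$, $n=-m\cos\theta$, and

$$\Omega^\pm=\tfrac12(\theta_t\mp\theta_x),\qquad \theta_{tt}-\theta_{xx}+2m\sin\theta=0. \tag{3}$$

We take as the *state* at retarded time $s=t-x$ the function $\psi(x,s)=\theta(x,s+x)$, for which $\psi_x=2\Omega^-$. States differing by a constant multiple of $2\pi$ are physically identical. The nonlinearity in (3) is globally Lipschitz, so iteration along the rays $t\mp x=\text{const}$ gives a unique solution for all later times. In the Sobolev norm $H^1(0,L)$, the state depends continuously on $s$, on the initial state, and on the inputs measured in $L^2$. Statements about $\Omega^\pm$ hold almost everywhere. By (1), the energy satisfies

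$$U=\int_0^L\left[\tfrac14\psi_x^2+m(1-\cos\psi)\right]dx,\qquad 2\frac{dU}{ds}=g^2+r^2-\Omega^+(L)^2-\Omega^-(0)^2, \tag{4}$$

with the fields taken on the line $t-x=s$.

The action of a control is governed by the plane curve whose curvature is $g$:

$$Z(s)=\int_0^se^{iG(s')}ds',\qquad G(s)=\int_0^sg\,dt. \tag{5}$$

We say that a control of duration $T$ has real *drift* $\kappa$ and *radius* $\rho$ if $Z(s)-\kappa s$ stays in a disc of radius $\rho$ for $0\le s\le T$. Put

$$\varepsilon=\tfrac12\rho\,(2+V+L^2),\qquad \delta=\varepsilon+|\kappa|L,\qquad \varphi=\psi-G(s). \tag{6}$$

**Result 1.** *Let $x_2<x_1$ be two points of a backward ray $t+x=\text{const}$, both with $0\le s\le T$. For every initial state and every signal $r$,*

$$\Big|\Omega^-(x_2)-\Omega^-(x_1)+\kappa\int_{x_2}^{x_1}m\sin\varphi\,dx\Big|\le\varepsilon, \tag{7}$$

*where the integral is along the ray. In particular, $\Omega^-$ changes by at most $\delta$.*

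Indeed, since $|P|\le1$, Eq. (1a) gives $|\Omega^+-g(s)|\le x$. Along a backward ray we have $ds=-2dx$, $d\theta/ds=\Omega^+$, and $d\Omega^-/ds=P/2$. Hence $|d\varphi/ds|\le x$, and the total variation of $me^{i\varphi}$ on the ray is at most $V+\int_0^L2x\,dx=V+L^2$. Write $e^{iG}=\kappa+Y'(s)$ with $|Y|\le\rho$. The left side of (7) equals $\frac12|\mathrm{Im}\int me^{i\varphi}Y'ds|$, and one integration by parts bounds it by $\varepsilon$. ∎

For $T\ge2L$, apply this bound to the rays that start on the leading edge $s=0$ or on the far face $x=L$. With $h_0=\psi(L,0)$ we obtain

$$|\Omega^-(0,t)-\tfrac12\psi_x(t/2,0)|\le\delta,\qquad 0\le t\le2L, \tag{8a}$$

$$|\Omega^-(0,t)-r(t-L)|\le\delta,\qquad 2L\le t\le T, \tag{8b}$$

$$|\tfrac12\psi_x(x,T)-r(T-L+2x)|\le\delta, \tag{8c}$$

$$\Big|\psi(x,T)-h_0-G(T)-\int_L^{T-L+2x}r\,dt\Big|\le(T+2x)\delta. \tag{8d}$$

The last line follows by integrating the first three and using $\theta_t(0,t)=g+\Omega^-(0,t)$.

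Equation (8a) describes read-out. Whatever profile the leading edge meets is emitted from the front face, be it an oscillating GS, a bound pair, or a pattern held by several defects. For example, the standing GS

$$\theta_K(x)=4\arctan e^{\sqrt2(x-c)}$$

emerges as the $2\pi$ pulse $\sqrt2\,\mathrm{sech}[(t-2c)/\sqrt2]$. By (8b) the crystal is then an open gate for any signal. By (8c) the trailing edge of the control converts the signal into a state of the crystal.

A flat-top control $g=\Omega_0$ traces a circle, so it has $\kappa=0$ and $\rho=1/\Omega_0$. To obtain an adjustable drift, we extend the out-of-phase pair of [5] to a train with bit period $b$:

$$g(t)=\sum_{j=-\infty}^{\infty}(-1)^j\frac2{\tau_p}\,\mathrm{sech}\frac{t-jb}{\tau_p}=2k\omega\,\mathrm{cn}(\omega t,k),\qquad 0\le t\le T. \tag{9}$$

Here $T$ is a multiple of $b$, $\omega=2K/b$, and the modulus is fixed by $b/\tau_p=\pi K/K'$, where $K$, $K'$, and (below) $E$ are the complete elliptic integrals. The identity in (9) is classical. Both sides change sign under $t\to t+b$ and $t\to t+i\pi\tau_p$ and have the same poles and residues, so their difference vanishes by Liouville's theorem.

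Integration gives $\sin(G/2)=k\,\mathrm{sn}\,\omega t$ and $G(T)=0$. Thus $e^{iG}=2\,\mathrm{dn}^2-1+2ik\,\mathrm{sn}\,\mathrm{dn}$, and we take its mean as the drift:

$$\kappa=2E/K-1,\qquad \rho\le b/2. \tag{10}$$

The bound on $\rho$ holds because $Z-\kappa s$ is a closed curve of length at most $2b\sqrt{1-\kappa^2}$, and a closed curve fits in a disc whose radius is a quarter of its length. As $b/\tau_p$ grows, $\kappa$ falls continuously from $1$ to $-1$. It vanishes when $2E=K$, that is, at

$$b\approx4.43\,\tau_p,$$

where $Z$ is Euler's figure-eight elastica. At this bit rate the errors in (8) are $O(\tau_p)$.

We next determine what happens after the control has ended. When $r=0$, Eq. (3) can be solved from the far face with $x$ as the evolution variable, a standard device of control theory [14-16]. With $h(t)=\theta(L,t)$, d'Alembert's formula gives

$$\theta(x,t)=h(t+L-x)+\int_x^Ldy\,m(y)\int_{t-y+x}^{t+y-x}\sin\theta(y,t')\,dt', \tag{11}$$

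$$g(t)=h'(t+L)+\int_0^Lm\sin\theta(y,t+y)\,dy,\qquad \Omega^-(x,t)=-\int_x^Lm\sin\theta(y,t-y+x)\,dy. \tag{12}$$

Iteration of the Volterra equation (11) converges for every Lipschitz $h$. The value $\theta(x,t)$ depends on $h$ only within a time $L-x$ of $t$. By Gronwall's inequality, changing $h$ there by at most $\lambda$ changes $\theta$ by at most $\lambda\cosh\sqrt2(L-x)$.

A constant $h$ gives a static solution $\Theta_h(x)$, sustained by the constant input $S(h)=-\Theta_h'(0)/2$. The stationary states of the unlit crystal are the $\Theta_h$ with $S(h)=0$, and these are exactly the critical points of $U$. The following fact is essentially due to Komech [17], and we prove it for the present setting.

**Lemma.** *Once the inputs stop, the state converges to a stationary state. Every local minimum of $U$, with respect to uniformly small changes of $\psi$, attracts an $H^1$ neighborhood of itself.*

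The function $S$ is analytic and $2\pi$-periodic. If it vanished identically, $U[\Theta_h]$ would be constant, whereas $U[\Theta_0]=0$ and $U[\Theta_\pi]=2M$. Its zeros are therefore isolated. Since $U\ge-2L$, Eq. (4) makes $h'=\Omega^+(L)$ square integrable at late times. The variation of $h$ over intervals of fixed length then tends to zero, and so does $\theta-\Theta_{h(t)}$, uniformly in $x$. Averaging the first of Eqs. (12) over unit time, with $g=0$, gives $S(h(t))\to0$. Hence $h(t)$ tends to a zero of $S$, and (11) and (12) give uniform convergence of $\psi$ and $\psi_x$.

Around a local minimum, take a ball in the maximum norm on which it minimizes $U$ and which contains no other stationary state. On the sphere of half that radius $U$ attains its infimum, by weak lower semicontinuity and the compact embedding of $H^1$ in the continuous functions. This infimum exceeds the value at the center, since otherwise the minimizer would be a second stationary state. States inside the sphere with energy below the infimum cannot leave, so they converge to the center. ∎

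We now turn to the strip. Let $\alpha=\sqrt2a<\pi/4$, choose $d\ge2$ such that

$$p=\tanh(d/\sqrt2)>\max(\tan\alpha,\,1-\tanh\alpha), \tag{13}$$

and suppose that the strip lies at least $4d$ from both faces. For instance, $d=2$ serves for a central strip with $0.1\le a\le0.5$ and $L\ge17$. The limit on $\alpha$ excludes only strips that are unstable when empty. Already at $\alpha=\pi/4$, the function $\cos\sqrt2(x-c)$, continued outside the strip by multiples of $e^{-\sqrt2|x-c|}$, makes the second variation of $U$ at $\psi=0$ negative.

Since $p>0.88$ and $\alpha-\tanh\alpha<0.13$, we can fix $U_1$ with

$$U_K\equiv4\sqrt2(1-\tanh\alpha)<U_1<\min(4\sqrt2p,\ 6\sqrt2p-8a). \tag{14}$$

With $x_\pm=c\pm(a+2d)$, we call a state a *trapped GS* if

$$U<U_1,\qquad |\psi(x_-)|<\pi,\qquad |\psi(x_+)-2\pi|<\pi. \tag{15}$$

Such a state has a soliton center, $\psi=\pi$, between $x_-$ and $x_+$.

**Result 2.** *In the unlit crystal a trapped GS stays trapped forever. The open set (15) contains $\theta_K$ and an attracting stationary state $\Theta_*$. Throughout this set, $\psi(L)$ is bounded away from the odd multiples of $\pi$. The empty state is also attracting.*

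To prove this, put $\chi=\psi/2$ and $\Phi=2(1-|\cos\chi|)$, so that $\sin^2\chi\le\Phi\le2\sin^2\chi$. The energy density is $\chi_x^2+2m\sin^2\chi$. On any interval of length $d$, let $y$ be the distance from one end and $q=\tanh(y/\sqrt2)$. Then

$$(\sqrt2q\Phi)_y\le2(1-q^2)\sin^2\chi+2\sqrt2q\,|\chi_y\sin\chi|\le\chi_y^2+2\sin^2\chi .$$

Integration gives, for either end of the interval,

$$\int(\chi_x^2+2\sin^2\chi)\,dx\ge\sqrt2p\,\Phi(\text{end}). \tag{16}$$

Inside the strip use $z=\sqrt\Phi$, for which $|z_x|\le|\chi_x|$. Completing a square gives

$$\chi_x^2-2\sin^2\chi\ge z_x^2-2z^2\ge-\left[\sqrt2\,z^2\tan\sqrt2(x-c)\right]_x .$$

The strip therefore contributes at least $-\sqrt2\tan\alpha\,[\Phi(c-a)+\Phi(c+a)]$. By (13) and (16), the region $|x-c|\le a+d$ has nonnegative energy. Thus $U\ge0$, and the empty state is a minimum, attracting by the Lemma.

If $\psi$ is an odd multiple of $\pi$ at $x_+$ or $x_-$, then $\Phi=2$ there. Applying (16) on both sides of that point gives $U\ge4\sqrt2p>U_1$. As $U$ cannot grow, conditions (15) persist.

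On the whole line, $\theta_K$ has energy $4\sqrt2$ without the strip, and the strip lowers this by $4\sqrt2\tanh\alpha$. So $U[\theta_K]<U_K$, and $\theta_K$ satisfies (15). Now minimize $U$ subject to $|\psi(x_-)|\le\pi$ and $|\psi(x_+)-2\pi|\le\pi$. A minimizer exists, has $U<U_K$, and hence satisfies both constraints strictly. It is the required local minimum $\Theta_*$.

Finally, apply (16) on both sides of the soliton center and on $[L-d,L]$. These three intervals do not overlap, and the strip lowers the energy of any state by at most $8a$. Thus $U_1>4\sqrt2p+\sqrt2p\,\Phi(L)-8a$, and by (14) $\Phi(L)$ is bounded away from $2$. ∎

Writing follows at once. Send the train (9) with $\kappa=0$ into the empty crystal, and send into the far face the signal

$$r(t)=\sqrt2\,\mathrm{sech}\left[(t-T+L-2c)/\sqrt2\right],\qquad L\le t\le T+L .$$

By (8c) and (8d), the state $\psi(x,T)$ differs from $\theta_K(x)$ by at most $\theta_K(L-T/2)+(T+2L)\delta$, and their derivatives differ by at most $2\delta$. Take $T$ large and then $\tau_p$ small. The state lies in the open set (15), so the pulse is stored permanently. The same holds for all sufficiently close inputs.

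Read-out with $\kappa=0$ leaves the crystal near the uniform angle $h_0$, by (8d), and this need not be the empty state. A small positive drift removes the remnant, which gives our main result.

**Result 3.** *Let the empty state be a local minimum of $U$, and let $\beta,\delta_0>0$. There is one finite train (9) such that, with $r=0$, every state whose $h_0$ is at least $2\beta$ from the odd multiples of $\pi$ is emitted according to (8a) with $\delta\le\delta_0$. The crystal then relaxes to the empty state. In particular, one train retrieves and erases every trapped GS (15), at every delay.*

We may take $\beta$ as small as we wish and $|h_0|\le\pi-2\beta$. Put $f(s)=\varphi(0,s)$, so that $f'=\Omega^-(0,s)$. For $2L\le s\le T$, Result 1 gives $|\Omega^-|\le\delta$ throughout the crystal, hence $|f'|\le\delta$ and $|\varphi_x|\le2\delta$. On the backward ray that reaches $x=0$ at a time $s\ge4L$ we therefore have $|\varphi-f(s)|\le4x\delta$. Equations (7) and (8d) yield

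$$|f'+\kappa M\sin f|\le\varepsilon+2\kappa L^2\delta\quad(4L\le s\le T),\qquad |f(4L)-h_0|\le4L\delta. \tag{17}$$

Fix $b/\tau_p$ slightly below its zero-drift value, so that $\kappa$ is small and positive. Then reduce $\tau_p$ until $\varepsilon\le\kappa^2$. Now $\delta\le(L+1)\kappa$, and the first bound in (17) is $O(\kappa^2)$. For small enough $\kappa$ that bound is below $\frac12\kappa M\sin\beta$, while $4L\delta\le\beta$ and $\delta\le\delta_0$.

Thus $|f(4L)|\le\pi-\beta$, and $|f|$ decreases at a rate of at least $\frac12\kappa M\sin\beta$ whenever $\beta\le|f|\le\pi-\beta$. Choosing

$$T\ge4L+\frac{2\pi}{\kappa M\sin\beta}$$

gives $|f(T)|\le\beta$. Since $G(T)=0$, the final state has $|\psi|\le2\beta$ and $|\psi_x|\le\beta/(2L)$. For small $\beta$ the Lemma takes it to the empty state, with the inversion profile restored. None of these choices involved the initial state, and Result 2 supplies a single $\beta$ for all trapped GSs at all times. ∎

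Some states must be excluded, whatever the input. Suppose that one finite input emptied the crystal from every uniform state $\psi\equiv h_0$, with limit $2\pi j(h_0)$. By the Lemma and continuous dependence, the integer $j$ would be locally constant. This contradicts $j(h_0+2\pi)=j(h_0)+1$.

The controls above are intense, and writing used both faces. If the state is known, both operations can be performed exactly through the front face alone, as in the geometry of [5]. Controllability in times above $2L$ is familiar for wave equations with a reflecting end [15]. Here the far face is transparent, so the dynamics is irreversible, and we determine all the controls.

**Result 4.** *Let $r=0$ and $m=1$ near $x=L$. Let $\Theta_{h_i}$ and $\Theta_{h_f}$ be different stationary states, with $\cos h_f\ne0$. An input taking the crystal from rest in the first at $t=0$ to rest in the second at $t=T$ exists if and only if $T>2L$. These inputs are exactly those obtained from (11) and (12) with a Lipschitz $h$ equal to $h_i$ for $t\le L$ and to $h_f$ for $t\ge T-L$.*

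Sufficiency follows from the domain of dependence in (11). For necessity, the finite speed of light gives $h=h_i$ for $t\le L$. Let $t_1\le T$ be the earliest time after which $h\equiv h_f$, and suppose that $t_1>T-L$. Put $w=\theta-\Theta_{h_f}$, $\xi=t_1+L-t-x$, and $\eta=t_1-L-t+x$. Then

$$w_{\xi\eta}=-\tfrac12mN,\qquad N=\sin(\Theta_{h_f}+w)-\sin\Theta_{h_f},$$

and $w=0$ for $\xi\le0$ by (11). Take a small $\sigma>0$ with $\sigma<t_1+L-T$ and $\sigma L<1$.

Each ray $\xi=\text{const}\in(0,\sigma]$ reaches $t=T$ inside the crystal, where $w_\xi=0$. In the band $0\le\xi\le\sigma$, $\eta\le0$, integration in $\eta$ and then in $\xi$ gives $\max|w|\le\sigma L\max|w|$. So $w$ and $w_\xi$ vanish in the band.

Consider next the triangle $0\le\eta\le\xi\le\sigma$, where $m=1$, and let $\mu=\max|w|$ on it. We have $w_\xi=0$ on $\eta=0$, and also on $\eta=\xi$, which is the far face. Consequently $|w_\xi|\le\sigma\mu/2$ and $\int_0^\xi N\,d\eta=0$. Differentiating this identity and using $|N_\xi|\le|w_\xi|+\frac12|w\,\Theta_{h_f}'|$ gives $|N(\xi,\xi)|\le C\sigma\mu$, with $C$ independent of $\sigma$. For small $\sigma$ we also have $|N(\xi,\xi)|\ge\frac12|w(\xi,\xi)\cos h_f|$. Integrating $w_\xi$ from the far face, we find

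$$\mu\le\left(\frac{2C\sigma}{|\cos h_f|}+\frac{\sigma^2}{2}\right)\mu .$$

Thus $\mu=0$ for small $\sigma$, contradicting the choice of $t_1$. Hence $h=h_f$ for $t\ge T-L$, and the continuity of $h$ forces $T>2L$. ∎

The condition on $h_f$ holds for the empty state. It also holds for $\Theta_*$. Otherwise the first integral $\Theta_*'^2/4+\cos\Theta_*$ would vanish to the right of the strip, the energy density there would be at least $1$, and we would have $U\ge3d>U_1$. A GS can therefore be written with no residual oscillation. It can also be released as a forward pulse $h'(t)$ of any prescribed bounded shape with finite duration and area $h_f-h_i$. By the Lemma, an oscillating trapped GS tends to a stationary state, and the erasing pulse designed for that state works after every sufficiently long delay.

These exact pulses need not be intense. Multiplying $\Theta_h''=2m\sin\Theta_h$ by $\Theta_h'$ gives $S(h)^2=\int_0^Lm\,(\cos\Theta_h)'dx\le2+V$. Comparing $\theta$ with $\Theta_{h(t)}$ in (12) then yields

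$$|g|\le\sqrt{2+V}+\left(1+\frac{L\sinh\sqrt2L}{\sqrt2}\right)\max|h'|. \tag{18}$$

For slow switching of the strip, this bound tends to $\sqrt6$ for any $L$. That is the peak forward amplitude of a free GS moving at half the speed of light.

In conclusion, the delay window found in [5,6] belongs to two-pulse read-out and is not a limit of the memory cell. An out-of-phase train with bit period near $4.43\,\tau_p$ reads any stored profile through any inversion profile, and it erases every trapped GS (15) without synchronization. Tailored single-sided pulses switch the cell exactly in any time above $2L$, and in no shorter time. As in [5], the model assumes real envelopes, exact resonance, and no atomic relaxation. Our bound for the universal read-out requires a control amplitude of order $L^2/\delta$, while the moderate amplitudes in (18) require long pulses and a known state. Whether read-out at every delay is possible with amplitudes comparable to that of the GS remains open.
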